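\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of the fluctuation theorem]{A short proof of the
fluctuation theorem for random normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
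Ameur, Hedenmalm and Makarov found the limiting mean of the fluctuations of
smooth linear statistics of random normal matrices, and proved that these
fluctuations are asymptotically Gaussian, also when the test function meets the
boundary of the droplet. We give a short proof of their theorem. The Ward
identity is kept, but all estimates of the correlation kernel are drawn from the
mean value property, the maximum principle, and the fact that the kernel has
trace $n$. The proof needs no Bergman kernel expansion, no $\bar\partial$-estimate,
and no real analyticity of the potential.
\end{abstract}

\maketitle

The eigenvalues of a large random normal matrix fill a compact set $S$, the
droplet, according to the equilibrium measure $\sigma$ of the potential. For a
smooth function $f$, the sum of $f$ over the $n$ eigenvalues differs from
$n\sigma(f)$ by a random quantity of order one. The theorem of Ameur, Hedenmalm
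and Makarov \cite{AHM3} says that this quantity has a normal limit, and identifies
its mean and variance.

Their proof starts from a Ward identity. Most of the work goes into a term which
is quadratic in the difference $\rho_n$ between the one-point intensity and the
density of $n\sigma$. The difficulty lies at the boundary of $S$, where $\rho_n$
is of size $n$.

We show that this term can be handled without knowing how $\rho_n$ behaves there.
Elementary function theory bounds $\rho_n$ \emph{from above}. Since $\rho_n$ has
integral zero, that is enough to give $\|\rho_n\|_{L^1}=O(\sqrt n)$. The quadratic
term is then bounded, and the Ward identity itself forces $\rho_n/\sqrt n$ to tend
weakly to zero. The upper bound also keeps $\rho_n/\sqrt n$ from concentrating at
points, and it follows that the quadratic term vanishes in the limit.

\subsection*{General notation}
We put $\pa=\frac12(\pa_x-i\pa_y)$, $\bp=\frac12(\pa_x+i\pa_y)$ and
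$\Delta=4\pa\bp$. Smooth means $C^\infty$, and a test function is an element of
$C_0^\infty(\C)$. Integrals with no measure displayed are Lebesgue integrals, and
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\C)$. We write
$\mu(f)=\int f\,d\mu$ and $x^+=\max(x,0)$, and $D(a,r)$ is an open disk. The
notation $A\lesssim B$, or $A=O(B)$, means $|A|\le CB$ for large $n$. The constant
may depend on the potential and on the fixed functions under discussion, but not
on $n$ or on points of the plane.

\section{Random normal matrix ensembles}

\subsection{The distribution of eigenvalues}
The potential is a lower semi-continuous function $Q:\C\to\R\cup\{+\infty\}$,
finite on some open set, with
\begin{equation}\label{growth}
\liminf_{z\to\infty}\frac{Q(z)}{\log|z|}>1 .
\end{equation}
For a real test function $h$, let $\Prob_n^h$ be the probability measure on
$\C^n$ with density proportional to
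\begin{equation}\label{density}
\Pi(\lambda)=\prod_{j<k}|\lambda_j-\lambda_k|^2\,
\prod_{j=1}^n e^{-2nQ(\lambda_j)+2h(\lambda_j)},
\end{equation}
and let $\E_n^h$ be its expectation. This is the eigenvalue law of the random
normal matrix ensemble with potential $Q-h/n$. The superscript is dropped when
$h=0$. We write $\Tr_n[f]=\sum_jf(\lambda_j)$.

Let $\K_n$ be the reproducing kernel of the space
$$W_n=\{p\,e^{-nQ+h}:\ p\text{ a holomorphic polynomial},\ \deg p<n\}\subset L^2(\C).$$
With $K_w=\K_n(\cdot,w)\in W_n$ we have $F(w)=\langle F,K_w\rangle$ for
$F\in W_n$. The one-point intensity is
$$R_n(w)=\K_n(w,w)=\|K_w\|^2=\sup\{|F(w)|^2:\ F\in W_n,\ \|F\|=1\}.$$
The eigenvalues form a determinantal process with kernel $\K_n$ (see \cite{S}).
In particular $\int R_n=n$, and for bounded $f$ and $G$,
\begin{equation}\label{det}
\begin{gathered}
\E_n^h\Tr_n[f]=\int fR_n,\\
\E_n^h\sum_{j\ne k}G(\lambda_j,\lambda_k)
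=\iint G(z,w)\left(R_n(z)R_n(w)-|\K_n(z,w)|^2\right).
\end{gathered}
\end{equation}

\subsection{The equilibrium measure and the droplet}
The equilibrium measure $\sigma$ minimizes
$\iint\log\frac1{|z-w|}\,d\mu\,d\mu+2\mu(Q)$ among probability measures $\mu$.
Its support $S$, the droplet, is compact. We use the following classical facts
\cite{ST,HM}. If $Q$ is smooth near $S$, then $\sigma$ has the density
$$u=\frac1{2\pi}\Delta Q\cdot\1_S,$$
and for a suitable constant $c_Q$ the function
$$\check Q(z)=c_Q+\int\log|z-w|\,d\sigma(w)$$
satisfies $\check Q=Q$ on $S$. Since $u$ is bounded, $\check Q\in C^1(\C)$.
Moreover $\check Q$ is harmonic off $S$ and equals $\log|z|+O(1)$ at infinity.

The object of study is $\rho_n=R_n-nu$, or equivalently the functional
$$\nu_n^h(f)=\int f\rho_n=\E_n^h\Tr_n[f]-n\sigma(f).$$
Note that $\int\rho_n=0$.

\subsection{Assumptions on the potential}
We assume throughout:
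\begin{itemize}
\item[(A1)] $Q$ is smooth in a neighborhood of $S$;
\item[(A2)] $\Delta Q\ne0$ on $S$;
\item[(A3)] $\pa S$ is a smooth Jordan curve;
\item[(A4)] $Q>\check Q$ on $\C\sm S$.
\end{itemize}
These conditions are compared with those of \cite{AHM3} in
Section \ref{comments}(b). They imply that $S$ is a closed Jordan domain and that
$\Delta Q>0$ on $S$. Fix an open set $O\supset S$ on which $Q$ is smooth and
$\Delta Q>0$, and put $L=\log\Delta Q$ there.

\subsection{The Neumann jump operator}
For $g$ smooth near $S$, let $g^S$ be the continuous function on the sphere
$\hat\C$ which equals $g$ on $S$ and is harmonic on $\hat\C\sm S$. By boundary
regularity for the Dirichlet problem \cite[Chapter 6]{GT}, a harmonic function
with smooth boundary values on a smooth curve is smooth up to that curve. So $g^S$
is smooth up to $\pa S$ from either side. Its Neumann jump is
$$\NN(g^S)=\pa_{\mathrm n}\big(g^S|_{\C\sm S}\big)-\pa_{\mathrm n}\big(g|_S\big),$$
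where $\mathrm n$ is the unit normal pointing out of $S$. Green's formula on the
two sides of $\pa S$ gives
\begin{equation}\label{green}
-\int_\C\nabla f^S\cdot\nabla g^S=\int_Sf\Delta g+\int_{\pa S}f\,\NN(g^S)\,ds.
\end{equation}

\subsection{Main results}
The three statements below are those of \cite{AHM3}.

\begin{thm}\label{MT1}
For every test function $f$,
$$\lim_{n\to\infty}\nu_n(f)=\nu(f):=\frac1{8\pi}\left[\int_S\Delta f
+\int_Sf\Delta L+\int_{\pa S}f\,\NN(L^S)\,ds\right].$$
\end{thm}

\begin{thm}\label{MT2}
For every real test function $h$, under $\Prob_n$,
$$\Tr_n[h]-\E_n\Tr_n[h]\ \to\ N\left(0,\frac1{4\pi}\int_\C|\nabla h^S|^2\right)$$
in distribution.
\end{thm}

\begin{thm}\label{MT3}
For test functions $f$ and $h$, with $h$ real,
$$\nu_n^h(f)-\nu_n(f)\ \to\ \frac1{2\pi}\int_\C\nabla f^S\cdot\nabla h^S.$$
\end{thm}

By linearity in $h$, Theorem \ref{MT2} gives joint convergence for any finite set
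of test functions. This is what is meant by convergence to the Gaussian field with
free boundary conditions.

\subsection{Derivation of Theorem \ref{MT2}}
We use Johansson's argument \cite{J}, as in \cite{AHM3}. Put
$$\Lambda_n(t)=\log\E_n\exp\big(t(\Tr_n[h]-n\sigma(h))\big),\qquad
b=\frac1{4\pi}\int_\C|\nabla h^S|^2.$$
By \eqref{density}, $\Lambda_n'(t)=\nu_n^{th/2}(h)$. Theorems \ref{MT1} and
\ref{MT3} therefore give $\Lambda_n'(t)\to\nu(h)+tb$ for each real $t$. As
$\Lambda_n$ is convex, $\Lambda_n'$ lies on any interval between its values at the
endpoints. Bounded convergence now yields $\Lambda_n(t)\to t\nu(h)+t^2b/2$.
Pointwise convergence of moment generating functions on $\R$ implies convergence
in distribution \cite{C}, so $\Tr_n[h]-n\sigma(h)\to N(\nu(h),b)$. Since
$\nu_n(h)\to\nu(h)$, Theorem \ref{MT2} follows. \qed

\subsection{Comments}\label{comments}

\subsubsection*{(a) Related work}
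Theorems \ref{MT1} and \ref{MT2} were proved for the Ginibre ensemble by Rider and
Vir\'ag \cite{RV}, for test functions supported in the interior of $S$ in
\cite{AHM2}, and in general in \cite{AHM3}. Ward identities were used earlier by
Johansson \cite{J} on the line, and by Wiegmann and Zabrodin \cite{WZ} at the
physical level in the plane. Lebl\'e and Serfaty \cite{LS} and Bauerschmidt,
Bourgade, Nikula and Yau \cite{BBNY} prove central limit theorems at every
temperature, with the help of expansions of the free energy. Ameur and Cronvall
\cite{AC} adapt the method of \cite{AHM3} to certain disconnected droplets, with a
rate of convergence. Higher cumulants are studied in \cite{BLS}. We do not address
these extensions.

The closest work is \cite{AHM3}. From it we take the Ward identity, the splitting
into two error terms, the vector field $\bp g/\Delta Q$ on $S$, and the idea of
feeding a crude bound back into the identity. The exterior estimate in
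Lemma \ref{ext} is standard; see \cite{ST,AHM1}. The idea of combining a sharp
local upper bound for a Bergman function with the dimension of the space comes
from Berman's work on holomorphic Morse inequalities \cite{B1,B2}, and
Lemma \ref{int} is a quantitative form of his local bound. Everything we need
from these sources is proved below.

The argument is shorter than that of \cite{AHM3} in three places.
\begin{itemize}
\item That paper needs an off-diagonal expansion of $\K_n$ with bounded error,
obtained from an approximate Bergman projection and H\"ormander's estimate. Here
one application of Pythagoras' theorem takes its place (Lemma \ref{int}).
\item There the quadratic term is controlled by pointwise bounds on a Cauchy
transform, a reflection across $\pa S$, and an $L^2$ estimate for harmonic
conjugation on nearby curves. Here it is removed by a weak convergence argument
(Proposition \ref{second}). This is the main new step, and I have not found it in
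the literature.
\item There the vector field is defined by different formulas on the two sides of
$\pa S$, and its regularity has to be checked. Here it is smooth from the start,
because the equation it must satisfy is solved only on $S$ (Lemmas \ref{field}
and \ref{flat}).
\end{itemize}

\subsubsection*{(b) Assumptions and normalization}
In \cite{AHM3}, conditions (A1) and (A3) are imposed with real analyticity in
place of smoothness. Two points in the 2011 preprint of that paper need comment.

First, (A4) is not listed there, but it is used in Section 3.1, where $R_n$ is
taken to be negligible away from $S$. The theorem is quoted with this hypothesis
in \cite{AC}, and it is false without it. To see this, start from $|z|^2/2$, for
which $S$ is the closed unit disk and $\check Q=\frac12+\log|z|$ outside $S$.
Define $Q$ by lowering this potential to $\check Q$ on $A=\{2\le|z|\le3\}$. This
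changes neither $\sigma$ nor (A1)--(A3). For $F=z^{n-1}e^{-nQ}$ we have
$$\int_A|F|^2=2\pi\log(3/2)\,e^{-n},\qquad
\int_{\C\sm A}|F|^2\le\frac{\pi(n-1)!}{n^n}=o(e^{-n}).$$
Since $R_n\ge|F|^2/\|F\|^2$, a test function $f\ge\1_A$ vanishing near $S$ has
$\liminf\nu_n(f)\ge1$, whereas $\nu(f)=0$.

Second, the preprint prints the variance in Theorem \ref{MT2} with the factor
$1/(2\pi)$. The correct factor is $1/(4\pi)$, as in \cite{RV,AC}, because passing
from $Q$ to $Q-h/n$ multiplies the density by $e^{2\Tr_n[h]}$ and not by
$e^{\Tr_n[h]}$.

\subsubsection*{(c) Droplets and potential theory}
Because $S$ is the closure of its interior, $\nabla Q=\nabla\check Q$ on $S$. Thus
\begin{equation}\label{EL}
\int\frac{d\sigma(w)}{z-w}=2\pa Q(z),\qquad z\in S.
\end{equation}
We write $\delta(z)=\dist(z,S)$.

\begin{prop}\label{gap}
There is $c>0$ such that $Q-\check Q\ge c\log(1+\delta^2)$ on $\C$.
\end{prop}

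\begin{proof}
Outside $S$, the function $\check Q$ is harmonic with smooth boundary values, so
it is smooth up to $\pa S$. Along $\pa S$, both $Q-\check Q$ and its gradient
vanish. Its second normal derivative from outside therefore equals its Laplacian,
which is $\Delta Q>0$. Taylor's formula gives the inequality for small $\delta$.
For large $\delta$ it follows from \eqref{growth}. On the remaining compact set,
$Q-\check Q$ is lower semi-continuous and positive by (A4), so it has a positive
lower bound.
\end{proof}

\subsubsection*{(d) Organization of the paper}
By \eqref{green}, Theorems \ref{MT1} and \ref{MT3} are both contained in the
following statement.

\medskip\noindent\emph{Main formula.} For real test functions $f$ and $h$,
\begin{equation}\label{main}
\lim_{n\to\infty}\nu_n^h(f)=\frac1{8\pi}\int_S\Delta f
+\frac1{2\pi}\int_\C\nabla f^S\cdot\nabla\big(h^S-\tfrac14L^S\big).
\end{equation}

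\medskip\noindent
Section \ref{S2} sets up the Ward identity, Section \ref{S3} shows that its error
terms tend to zero, and Section \ref{S4} evaluates what remains. From now on $h$
is fixed.

\section{Ward identities}\label{S2}

\subsection{The exact identity}
For $v\in C_0^\infty(O)$ put
$$G(z,w)=\frac{v(z)-v(w)}{z-w},\qquad
Tv(z)=2v(z)\pa Q(z)-\int G(z,w)\,d\sigma(w).$$
Products with $v$ are understood to be zero outside $O$. The function $G$ is
bounded, and so is $Tv$. The \emph{first} and \emph{second error terms} are
$$\eps_n^1[v]=\frac1n\iint G(z,w)|\K_n(z,w)|^2-\sigma(\pa v),\qquad
\eps_n^2[v]=\frac1n\iint G(z,w)\rho_n(z)\rho_n(w).$$

\begin{prop}\label{ward}
For $v\in C_0^\infty(O)$,
$$\nu_n^h(Tv)=\frac12\sigma(\pa v)+2\sigma(v\pa h)
+\frac1n\nu_n^h(\pa v+2v\pa h)-\frac12\eps_n^1[v]+\frac12\eps_n^2[v].$$
\end{prop}

\begin{proof}
As a function of $\lambda_j$, the product $v(\lambda_j)\Pi(\lambda)$ is smooth and
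compactly supported, so its $\pa$-derivative in $\lambda_j$ has integral zero.
Summing over $j$ and symmetrizing the double sum, we get
$$\E_n^h\Big[\Tr_n[\pa v+2v\pa h-2nv\pa Q]
+\frac12\sum_{j\ne k}G(\lambda_j,\lambda_k)\Big]=0.$$
By \eqref{det}, this reads
$$2n\int v\,\pa Q\,R_n-\frac12\iint G\,R_n(z)R_n(w)
=\int(\pa v+2v\pa h)R_n-\frac12\iint G\,|\K_n|^2.$$
Insert $R_n=nu+\rho_n$ on the left. The terms free of $\rho_n$ cancel, since
$\frac12\iint G\,d\sigma\,d\sigma=2\sigma(v\pa Q)$ by \eqref{EL}. What is left is
$n\nu_n^h(Tv)-\frac n2\eps_n^2[v]$. Insert $R_n=nu+\rho_n$ on the right as well,
and divide by $n$.
\end{proof}

\subsection{The choice of the vector field}

\begin{lem}\label{field}
Let $f$ be a real test function. There is a test function $g$ with $\re g=f$ such
that $g^S$ is holomorphic on $\hat\C\sm S$. If $v\in C_0^\infty(O)$ is chosen with
\begin{equation}\label{v}
v=\frac{2\bp g}{\Delta Q}\quad\text{on }S,
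\end{equation}
then $g-Tv$ is bounded and $C^1$ on $\C$, and is constant on $S$.
\end{lem}

\begin{proof}
The domain $\hat\C\sm S$ is simply connected, so $f^S$ has a harmonic conjugate
there. The conjugate is smooth up to $\pa S$, because its gradient is. Let $f^*$
be a real test function with the same values on $\pa S$, and put $g=f+if^*$.

The function $g^S$ is continuous and piecewise smooth, and
$\bp g^S=\1_S\bp g=\pi vu$ as distributions. The Cauchy transform of $vu$ has the
same $\bp$-derivative and vanishes at infinity. By Liouville's theorem,
$$\int\frac{v(w)}{z-w}\,d\sigma(w)=g^S(z)-g^S(\infty).$$
For $z\in S$ the left side equals $Tv(z)$, by \eqref{EL}. So $g-Tv$ is constant
on $S$.

It remains to see that $\int G(z,w)\,d\sigma(w)$ is $C^1$ in $z$. Take a smooth
$\eta$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Since $G$ and $u$ are
bounded and $|\nabla_zG|\lesssim|z-w|^{-1}$, the smooth functions
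$\int\eta(|z-w|/\eps)\,G(z,w)\,d\sigma(w)$ and their gradients converge uniformly
as $\eps\to0$.
\end{proof}

\subsection{Limit form of Ward's identity}

\begin{thm}\label{limit}
For every $v\in C_0^\infty(O)$,
$$\nu_n^h(Tv)\to\frac12\sigma(\pa v)+2\sigma(v\pa h).$$
\end{thm}

To prove this, we must show that the last three terms in Proposition \ref{ward}
tend to zero. That is the content of \eqref{L1} and of Propositions \ref{first}
and \ref{second} below.

\section{Estimates of the error terms}\label{S3}

\subsection{Estimates of the kernel}

\subsubsection*{(a) Interior estimate}
For $w\in S$ consider the Gaussian probability density
$$\gamma_w(z)=nu(w)\,e^{-\pi nu(w)|z-w|^2}.$$
The next lemma holds uniformly on all of $S$, boundary included.

\begin{lem}\label{int}
For each $w\in S$ there is $k_w\in L^2(\C)$ whose orthogonal projection on $W_n$
is $K_w$, and which satisfies
\begin{equation}\label{gauss}
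\int_\C\Big|\,|k_w|^2-nu(w)\gamma_w\Big|\lesssim\sqrt n.
\end{equation}
Consequently
\begin{equation}\label{pyth}
R_n(w)+\|k_w-K_w\|^2=\|k_w\|^2=nu(w)+O(\sqrt n),\qquad w\in S.
\end{equation}
\end{lem}

\begin{proof}
Write $\zeta=z-w$ and $q_w(z)=Q(w)+2\pa Q(w)\zeta+\pa^2Q(w)\zeta^2$. Taylor's
formula gives, uniformly for $w\in S$ and small $\zeta$,
$$Q(z)=\re q_w(z)+\frac\pi2u(w)|\zeta|^2+O(|\zeta|^3).$$
Let $r>0$ be small and independent of $n$ and $w$. Put $D=D(w,r)$ and
$m=\int_D\gamma_w=1-e^{-\pi nu(w)r^2}$, and define
$$k_w=m^{-1}\1_D\,\gamma_w\exp\big(nQ-n\overline{q_w}-h+h(w)\big).$$
Let $F=pe^{-nQ+h}\in W_n$. Since $pe^{-nq_w}$ is holomorphic and $\gamma_w$ is
radial about $w$, the mean value property gives
$$\langle F,k_w\rangle=m^{-1}e^{h(w)}\int_Dp\,e^{-nq_w}\gamma_w=F(w).$$
So $K_w$ is the projection of $k_w$ on $W_n$.

By the Taylor expansion,
$$|k_w|^2=m^{-2}\1_D\,nu(w)\gamma_w\,e^{E},\qquad
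|E|\lesssim n|\zeta|^3+|\zeta|.$$
As $u$ is bounded below on $S$, we can choose $r$ so that
$\gamma_we^{|E|}\lesssim ne^{-c_1n|\zeta|^2}$ on $D$, for some $c_1>0$. Then
$$\int_D\gamma_w\,|e^E-1|\lesssim
\int_\C\big(n|\zeta|^3+|\zeta|\big)\,ne^{-c_1n|\zeta|^2}\lesssim n^{-1/2}.$$
Since $1-m$ is exponentially small, \eqref{gauss} follows. The first equality in
\eqref{pyth} is Pythagoras' theorem, and the second comes from \eqref{gauss}.
\end{proof}

\subsubsection*{(b) Exterior estimate}

\begin{lem}\label{ext}
For $k=0,1,2$, and uniformly in $a\in\C$ and $0<\eps\le1$,
$$\int_{\C\sm S}\delta^kR_n\lesssim n^{(1-k)/2},\qquad
\int_{D(a,\eps)\sm S}R_n\lesssim\eps\sqrt n+1.$$
\end{lem}

\begin{proof}
Let $F=pe^{-nQ+h}\in W_n$ have norm one. On $S$ we have
$|F|^2\le R_n\lesssim n$ by \eqref{pyth}, and hence
$|p|^2e^{-2n\check Q}\lesssim n$. The function $\log|p|-n\check Q$ is subharmonic
off $S$ and tends to $-\infty$ at infinity. By the maximum principle, the last
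bound holds on all of $\C$. Taking the supremum over $F$ and using
Proposition \ref{gap}, we obtain
$$R_n\lesssim ne^{-2n(Q-\check Q)}\le n(1+\delta^2)^{-2cn}.$$
Fix a small $\delta_0>0$. The region $\delta\ge\delta_0$ makes an exponentially
small contribution to both integrals. The region $0<\delta<\delta_0$ is foliated
by the curves $\{\delta=t\}$ parallel to $\pa S$. They have bounded length, and
they meet $D(a,\eps)$ in length $O(\eps)$. Both claims now follow from
$n\int_0^{\delta_0}t^k(1+t^2)^{-2cn}\,dt\lesssim n^{(1-k)/2}$.
\end{proof}

\subsubsection*{(c) Consequences}

\begin{cor}
Uniformly in $a\in\C$ and $0<\eps\le1$,
\begin{gather}
\int_{D(a,\eps)}\rho_n^+\lesssim\eps\sqrt n+1,\label{local}\\
\int_\C|\rho_n|\lesssim\sqrt n,\label{L1}\\
\int_S\|k_w-K_w\|^2\,d^2w\lesssim\sqrt n.\label{defect}
\end{gather}
\end{cor}

\begin{proof}
On $S$ we have $\rho_n^+\lesssim\sqrt n$ by \eqref{pyth}, and off $S$ we have
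$\rho_n^+=R_n$. Lemma \ref{ext} therefore gives \eqref{local}, as well as
$\int\rho_n^+\lesssim\sqrt n$. Since $\int\rho_n=0$, we have
$\int|\rho_n|=2\int\rho_n^+$, which proves \eqref{L1}. Finally, \eqref{pyth} says
that $\|k_w-K_w\|^2=-\rho_n(w)+O(\sqrt n)$ on $S$, so \eqref{defect} follows from
\eqref{L1}.
\end{proof}

\begin{lem}\label{flat}
If $\psi$ is bounded and $C^1$ on $\C$, and constant on $S$, then
$\nu_n^h(\psi)\to0$. In particular, for $f$, $g$ and $v$ as in Lemma \ref{field},
\begin{equation}\label{fT}
\nu_n^h(f)=\re\nu_n^h(Tv)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Since $\int\rho_n=0$, we may assume $\psi=0$ on $S$. Then also $\nabla\psi=0$ on
$S$, so for each $\eps>0$ there is $C_\eps$ with
$|\psi|\le\eps\delta+C_\eps\delta^2$ on $\C$. By Lemma \ref{ext},
$|\nu_n^h(\psi)|\lesssim\eps+C_\eps n^{-1/2}$, which proves the first claim. For
\eqref{fT}, apply it to $\psi=g-Tv$ and take real parts.
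\end{proof}

\subsection{First error term}

\begin{prop}\label{first}
For every $v\in C_0^\infty(O)$ we have $\eps_n^1[v]\to0$.
\end{prop}

\begin{proof}
The points $w\notin S$ contribute at most
$\|G\|_\infty\int_{\C\sm S}R_n\lesssim\sqrt n$ to $\iint G|\K_n|^2$. For
$w\in S$, the Cauchy--Schwarz inequality and \eqref{pyth} give
$$\int_\C\Big|\,|K_w|^2-|k_w|^2\Big|\le\big(\|K_w\|+\|k_w\|\big)\|k_w-K_w\|
\lesssim\sqrt n\,\|k_w-K_w\|.$$
By \eqref{defect} and Cauchy--Schwarz again, the integral of this over $w\in S$ is
$O(n^{3/4})$. Using also \eqref{gauss}, we conclude that
$$\frac1n\iint G|\K_n|^2=\int_S\Big(\int_\C G(z,w)\gamma_w(z)\,d^2z\Big)\,d\sigma(w)
+O(n^{-1/4}).$$
Now
$$G(z,w)=\pa v(w)+\bp v(w)\,\frac{\bar z-\bar w}{z-w}+O(|z-w|).$$
The middle term integrates to zero against the radial density $\gamma_w$, so the
inner integral is $\pa v(w)+O(n^{-1/2})$.
\end{proof}

\subsection{Second error term}

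\begin{prop}\label{second}
For every $v\in C_0^\infty(O)$ we have $\eps_n^2[v]\to0$.
\end{prop}

\begin{proof}
Put $\mu_n=\rho_n/\sqrt n$, so that
$\eps_n^2[v]=\iint G(z,w)\mu_n(z)\mu_n(w)$. By \eqref{L1}, the sequence $\mu_n$ is
bounded in $L^1$. Hence $\eps_n^2[v]=O(1)$ for every $v\in C_0^\infty(O)$.
Propositions \ref{ward} and \ref{first}, together with \eqref{L1}, then show that
$\nu_n^h(Tv)=O(1)$ for every such $v$. By \eqref{fT}, $\nu_n^h(f)=O(1)$ for every
test function $f$, and therefore $\int f\mu_n\to0$. It follows that
\begin{equation}\label{weak}
\iint H(z,w)\,\mu_n(z)\mu_n(w)\to0
\end{equation}
for every continuous $H$ on $\C^2$ which vanishes at infinity. Indeed, such an $H$
is a uniform limit of finite sums of products $f_1(z)f_2(w)$ of test functions.

Now fix $v$ and $0<\eps\le1$. Choose a continuous, compactly supported
$\chi:\C^2\to[0,1]$ which vanishes for $|z-w|\ge\eps$ and equals $1$ near
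$\{(z,z):z\in\supp v\}$. The function $(1-\chi)G$ is continuous and vanishes at
infinity, so by \eqref{weak} it contributes $o(1)$ to $\eps_n^2[v]$.

For $\chi G$ we use the inequality $|xy|\le xy+2x^+|y|+2|x|y^+$, valid for real
$x$ and $y$. It gives
\begin{align*}
\Big|\iint\chi G\,\mu_n(z)\mu_n(w)\Big|
&\le\|G\|_\infty\iint\chi\,|\mu_n(z)\mu_n(w)|\\
&\le\|G\|_\infty\Big(\iint\chi\,\mu_n(z)\mu_n(w)
+4\|\mu_n\|_{L^1}\sup_{a\in\C}\int_{D(a,\eps)}\mu_n^+\Big).
\end{align*}
The first term in the bracket tends to zero by \eqref{weak}, and the second is
$O(\eps+n^{-1/2})$ by \eqref{local}. Thus $\limsup|\eps_n^2[v]|\le C\eps$, with
$C$ independent of $\eps$. Let $\eps\to0$.
\end{proof}

This completes the proof of Theorem \ref{limit}.

\section{Proof of the main formula}\label{S4}

Let $f$ be a real test function, and take $g$ and $v$ from Lemma \ref{field}. By
\eqref{fT} and Theorem \ref{limit}, the limit of $\nu_n^h(f)$ exists and is the
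real part of
$$J=\frac12\sigma(\pa v)+2\sigma(v\pa h).$$
On $S$, formula \eqref{v} gives $\pi uv=\bp g$ and
$\pi u\,\pa v=\pa\bp g-\bp g\,\pa L$. With $\phi=h-\frac14L$, we therefore have
$$J=\frac1{8\pi}\int_S\Delta g+\frac2\pi\int_S\bp g\,\pa\phi.$$
Since $g^S$ is holomorphic off $S$,
$$4\int_S\bp g\,\pa\phi=4\int_\C\bp g^S\,\pa\phi^S
=\int_\C\nabla g^S\cdot\nabla\phi^S-i\int_{\hat\C}dg^S\wedge d\phi^S.$$
The last integral is zero: by Stokes' theorem, $S$ and $\hat\C\sm S$ contribute
$\int_{\pa S}g\,d\phi$ with opposite signs. As $\phi$ is real and $\re g^S=f^S$,
$$\re J=\frac1{8\pi}\int_S\Delta f+\frac1{2\pi}\int_\C\nabla f^S\cdot\nabla\phi^S.$$
This is \eqref{main}. Taking $h=0$ and applying \eqref{green} gives
Theorem \ref{MT1}, and subtracting that case from the general one gives
Theorem \ref{MT3}. Complex $f$ are covered by linearity. \qed

\end{document}
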